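# Orbits of the rotor-router operation with any number of chips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham proved that the one-chip rotor-router operation on a strongly connected digraph has $M$ orbits, all of the same size $L$, where $M$ and $L$ are given by spanning tree counts. We extend this theorem to any number $k$ of chips. The states fall into $M$ classes, and all orbits in a class use one common system of closed walks. If the chips move in turn, all orbits in a class have the same size, and their number is given by the volume of a lattice polytope. If they move in parallel, the orbits are described by the lattice points of the same polytope. We determine exactly which orbit sizes are possible when the chips move in turn. We also show that the longest parallel period on a simple undirected graph with at most $n$ vertices is $\exp((1+o(1))\sqrt{n\log n})$, closing a gap left by Chalopin et al.

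## 1. Introduction

Throughout, $G$ is a strongly connected digraph with a vertex set $V$ of size $n$ and a finite nonempty set of arcs. Loops and multiple arcs are allowed. The $d(v)$ arcs leaving a vertex $v$ are cyclically ordered, and a rotor at $v$ points along one of them. To *move* a chip at $v$, advance the rotor to the next arc and send the chip along that arc.

With $k\ge1$ chips there are two natural operations. One application of either is called a *round*.

* **Sequential.** The chips are labelled $0,\dots,k-1$, and each moves once, in this order.
* **Parallel.** The chips are unlabelled, and each vertex moves all the chips that it held at the start of the round.

A *state* consists of the chip positions and the rotors. It is *recurrent* if it is periodic under the operation, and an *orbit* always means a periodic orbit. For $k=1$ both operations are the usual rotor-router operation.

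Let $T(v)$ be the number of oriented spanning trees rooted at $v$. Put
$$M=\gcd_{v}T(v),\qquad \pi(v)=T(v)/M,\qquad L=\sum_v d(v)\pi(v),\qquad g=\gcd(k,L).$$
If $G$ is Eulerian, then $\pi\equiv1$ and $L$ is the number of arcs. Undirected graphs are regarded as symmetric digraphs.

### Previous results

**One chip.** Pham [P, Theorem 1] proved that there are exactly $M$ orbits, each of size $L$. He deduced that infinitely many non-Eulerian digraphs have a single orbit, answering a question in [H+]. Tóthmérész [T1] gave a combinatorial proof. She and Farrell and Levine [FL1] identified $M$ as the order of the Picard group; see also [FL2]. Nguyen and Wood [NW] answered Pham's question on random digraphs by finding the limiting distribution of $M$.

**Several chips, moved in a freely chosen order.** Tóthmérész [T2] introduced linear equivalence of states and characterized the states that can recur. Chan and Levine [CL] counted these states and described their components and shortest return sequences. These results do not determine the orbits of a fixed update rule.

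**The parallel operation on undirected graphs.** Chalopin et al. [C+] showed that each recurrent state decomposes the arcs into circuits around which the chips travel. They bounded the period by $\exp(O(\sqrt{L\log L}))$. They also constructed simple graphs with $1+p_1+\dots+p_j$ vertices and period $p_1\cdots p_j$, where the $p_i$ are the first $j$ odd primes. Kosowski and Uznański [KU] related the number of circuits to $g$. For undirected graphs, it is implicit in these two papers that a parallel period divides $L/g$ times the order of some permutation of $g$ letters. We do not claim that fact as new.

### New results

For a polytope $Q\subset\mathbb R^{k-1}$, let $\operatorname{Vol}(Q)$ be $(k-1)!$ times its Euclidean volume. For $k=1$ it equals $1$.

**Theorem 1.** *For every $k\ge1$, the states fall into exactly $M$ nonempty invariant classes. To each class one can attach a partition $a_1+\dots+a_m=g$ with all $a_i\le n$, called its type, closed walks $W_1,\dots,W_m$, and a $(k-1)$-dimensional lattice polytope $Q\subset\mathbb R^{k-1}$. With $R=\operatorname{lcm}(a_1,\dots,a_m)$, they have the following properties.*

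*(a) The walk $W_i$ has length $a_iL/g$. Together the walks traverse each arc leaving $v$ exactly $\pi(v)$ times. In every orbit of the class, $a_ik/g$ chips go round $W_i$ forever. (In the parallel case the chips must be suitably identified from round to round.)*

*(b) Every sequential orbit in the class has size $RL/g$. There are exactly $g\operatorname{Vol}(Q)/R$ of them.*

*(c) Every parallel orbit in the class has size $rL/g$ for some $r\mid R$. Every divisor $r$ of every $a_i$ occurs; in particular $r=1$ occurs. The parallel orbits of size $t$ correspond bijectively to the cycles of length $tk/L$ of an affine symmetry of $Q$ acting on $Q\cap\mathbb Z^{k-1}$. The class contains exactly $\frac Lk|Q\cap\mathbb Z^{k-1}|$ recurrent parallel states.*

*(d) For fixed $G$ and cyclic orders, the list of the $M$ types depends only on $k \bmod L$.*

For $k=1$, part (b) is Pham's theorem. In general, all sequential orbits have the same size whenever $g=1$ or $M=1$. Some such condition is needed: six chips on the undirected triangle have sequential orbits of sizes $2$ and $3$ (Section 5).

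The main new point is that the walks depend only on the class, and not on the orbit. This and the resulting counts are new even for undirected graphs. We give no closed formula for the type when $g>1$. However, the type and the inequalities defining $Q$ can be read off from $L+1$ rounds of any one recurrent sequential state.

The next theorem gives the range of possible sizes.

**Theorem 2.**

*(a) Fix $k$, $L$ and $n$. Over all digraphs with at most $n$ vertices and this value of $L$, the sequential orbit sizes that occur are exactly the numbers $\frac Lg\operatorname{lcm}(a_1,\dots,a_m)$, where $(a_i)$ is a partition of $g$ with parts at most $n$.*

*(b) Every parallel orbit has size at most $\frac Lg\exp((1+o(1))\sqrt{n\log n})$, where the $o(1)$ depends only on $n$. Consequently, the longest parallel period on a connected simple undirected graph with at most $n$ vertices is $\exp((1+o(1))\sqrt{n\log n})$.*

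*(c) Fix $k$ and $L$ with $L\ge kg$. Over all digraphs with this value of $L$, the parallel orbit sizes that occur are exactly the numbers $rL/g$, where $r$ is the order of a permutation of $g$ letters.*

For dense undirected graphs, the previous upper bound in (b) was $\exp(O(n\sqrt{\log n}))$.

When $g=1$ the orbits have a purely combinatorial description. Define a *$k$-tour* to be a sequence of arcs $(e_z)_{z\in\mathbb Z}$ such that

* $e_{z+L}=e_z$ and $\operatorname{head}(e_z)=\operatorname{tail}(e_{z+k})$ for all $z$;
* successive terms with the same tail are successive in the cyclic order at that vertex.

The *semigroup* $\Gamma\subseteq\mathbb Z_{\ge0}$ of a $k$-tour is the additive monoid generated by $k$ and all differences $z'-z>0$ with $\operatorname{tail}(e_z)=\operatorname{tail}(e_{z'})$.

**Theorem 3.** *Suppose $\gcd(k,L)=1$. Every orbit of either operation has size $L$, and in one period each chip traverses each arc leaving $v$ exactly $\pi(v)$ times. Up to shifts there are exactly $M$ $k$-tours, one for each class. If the tour of a class has semigroup $\Gamma$, then:*

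*(a) Its parallel orbits correspond bijectively to the sets $\Lambda\subseteq\mathbb Z$ with $\min\Lambda=0$ and $\Lambda+\Gamma\subseteq\Lambda$.*

*(b) Its sequential orbits correspond bijectively to the bijections $f:\mathbb Z\to\mathbb Z$ with $f(z+k)=f(z)+k$, $\sum_{z=1}^k(f(z)-z)=0$, and $f(z)\le f(z+\delta)$ for all $z\in\mathbb Z$ and $\delta\in\Gamma$.*

*(c) For either operation, the class contains a single orbit if and only if $1\in\Gamma$.*

This also extends Pham's single-orbit theorem.

**Corollary 4.** *Let $4b+1$ be prime, with $b\ge2$. Let $H_b$ be the undirected star with $b$ leaves, together with one arc from one leaf to another. This simple non-Eulerian digraph has a single orbit, for both operations and for every $k$ with $1\le k\le4b-1$.*

**Sources of the method.** The classes are the linear equivalence classes of [T2]. Lemma 6 uses the principle that an $\ell^1$-nonexpansive map is an isometry on its periodic points, as in [AK, S]. It plays the role of the potential functions in [C+]. The growth rate in Theorem 2(b) is the one found by Nussbaum and Verduyn Lunel [NV] for periods of such maps; we give a direct proof in our setting. The polytope $Q$ is alcoved in the sense of [LP], and we compute its volume by the usual count of alcoves.

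## 2. Classes and timetables

Define the Laplacian on $\mathbb Z^V$ by
$$(\Delta y)(w)=d(w)y(w)-\sum_{e:\ \operatorname{head}(e)=w}y(\operatorname{tail}(e)).$$
We use two known facts.

* The integer kernel of $\Delta$ is $\mathbb Z\pi$ [P, Corollary 1].
* The subgroup $\Delta\mathbb Z^V$ has index $M$ in the group of integer vectors with sum zero [FL1, T1].

Write $\Sigma x$ for the sum of the coordinates of a vector $x$. Put
$$q(v)=d(v)\pi(v),\qquad \ell=L/g,\qquad \kappa=k/g,\qquad \lambda=L/k=\ell/\kappa.$$
Juxtaposition of maps denotes composition.

### Slots

List the arcs leaving $v$ in cyclic order as $e(v,j)$, $j\in\mathbb Z$, with period $d(v)$. A *slot* is an element of $S=V\times\mathbb Z$. The slot $(v,j)$ represents the $j$th departure from $v$, and its arc is $e(v,j)$.

Let $O_w=\{w\}\times\mathbb Z$, with its natural order. Let $I_w$ be the set of slots whose arc has head $w$. The map
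$$\theta(v,j)=(v,j+q(v))$$
preserves the arc of each slot. It acts freely on $S$, with $L$ orbits.

For $u\in\mathbb Z^V$, define
$$B(u)=\{(v,j):j\le u(v)\},\qquad A(u)(w)=\sum_{s\in I_w}\bigl(\mathbf 1_{B(u)}(s)-\mathbf 1_{B(0)}(s)\bigr).$$
Thus $A(u)$ counts the arrivals caused by the departures $u$. We have $\Sigma A(u)=\Sigma u$ and
$$A(u+dy)=A(u)+dy-\Delta y,$$
where $dy$ is the coordinatewise product. In particular $A(u+q)=A(u)+q$.

### Classes

Consider a state with $\sigma(v)$ chips at each vertex $v$. A *lift* of the state is a vector $u$ such that the rotor at each $v$ points along $e(v,u(v))$. The *charge* of the lift is
$$c=\sigma+u-A(u),\qquad\text{so that }\Sigma c=k.$$
A move at $v$ increases $u(v)$ by one and preserves $c$. Replacing the lift $u$ by $u+dy$ adds $\Delta y$ to $c$.

The *class* of the state is $c$ modulo $\Delta\mathbb Z^V$. There are $M$ possible classes, and each is invariant under moves. A state in the class of $c$ has a lift of charge exactly $c$, which is unique up to adding multiples of $q$.

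Every class is nonempty. Indeed, given $c$ with $\Sigma c=k$, start with $u=0$ and the signed distribution $\sigma=c$. While $\sigma$ has a negative entry, take a chip from a vertex with a positive entry and move it until it reaches a vertex with a negative entry. This happens eventually, because the set of vertices visited infinitely often by a rotor walk is closed under outgoing arcs, and so equals $V$. Each such step preserves the charge and reduces the negative part of $\sigma$.

Since the state space is finite, every class contains recurrent states of both operations.

### Timetables

Fix $c\in\mathbb Z^V$ with $\Sigma c=k$. A *timetable* of charge $c$ is a function $\tau:S\to\mathbb R$ such that:

* **(T1)** $\tau$ is nondecreasing on each $O_v$.
* **(T2)** $\tau\theta^N=\tau+N\lambda$ for some integer $N\ge1$.
* **(T3)** The vectors $u_t$ defined by $B(u_t)=\{s:\tau(s)<t\}$ satisfy $u_{t+1}=c+A(u_t)$ for every real $t$.

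By (T1) and (T2), the vectors $u_t$ exist, and only finitely many slots have values in any bounded interval. Adding a constant to a timetable, or composing it with $\theta^{\pm1}$, gives a timetable of the same charge. The second claim follows from $A(u+q)=A(u)+q$.

Call a timetable *sequential* if it is a bijection onto $\frac1k\mathbb Z$, and *parallel* if it is integer-valued.

**Lemma 5.** *For either operation, the recurrent states in the class of $c$ correspond bijectively to the timetables of that kind and of charge $c$, modulo $\tau\sim\tau\theta$. One round corresponds to $\tau\mapsto\tau-1$.*

*Proof.* In the sequential case, let chip $i$ move at the times in $i/k+\mathbb Z$. In the parallel case, let all chips move at integer times.

A recurrent state is the state just before time $0$ on a unique periodic two-sided trajectory. Choose a lift of charge $c$, and extend it along the trajectory. Over a period of $t$ rounds, the lift increases by some $dy$, and $\Delta y=0$ because the charge is conserved. So the increase is $Nq$, where $NL=kt$.

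Hence every slot $s$ is used exactly once, at a time $\tau(s)$, and (T1) and (T2) hold. Each chip moves exactly once in any interval $[t,t+1)$. So the chip distribution just before time $t$ is $u_{t+1}-u_t$, and conservation of charge becomes (T3). Changing the lift by a multiple of $q$ composes $\tau$ with a power of $\theta$.

Conversely, let $\tau$ be a sequential or parallel timetable. Subtracting (T3) at $t$ from (T3) at $t+\varepsilon$, for small $\varepsilon>0$, gives
$$|\{s\in I_w:\tau(s)=t\}|=|\{s\in O_w:\tau(s)=t+1\}|.\tag{1}$$
So as many chips arrive at $w$ at time $t$ as are scheduled to leave it at time $t+1$. By (T1), the departures respect the rotor order. Thus $\tau$ describes a two-sided trajectory. It is periodic by (T2), with $N$ taken to be a multiple of $k$, and it has charge $c$ by (T3). The two constructions are mutually inverse. ∎

## 3. All timetables of one charge use the same routing

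In this section all timetables have charge $c$, unless stated otherwise.

**Lemma 6 (no overtaking).** *Let $\tau,\tau'$ be timetables, and let $s,s'\in I_w$. If $\tau(s)<\tau(s')$, then $\tau'(s)\le\tau'(s')$.*

*Proof.* By the definition of $A$ and the triangle inequality,
$$\|A(u)-A(u')\|_1\le|B(u)\,\triangle\,B(u')|=\|u-u'\|_1.$$
The inequality is strict if some $I_w$ meets both $B(u)\setminus B(u')$ and $B(u')\setminus B(u)$.

Let $u_t$ and $u'_t$ be the vectors associated with $\tau$ and $\tau'$. For any real $t,t'$, the sequence
$$D_j=\|u_{t+j}-u'_{t'+j}\|_1\qquad(j\in\mathbb Z)$$
is nonincreasing by (T3). Choose a multiple $N$ of $k$ for which (T2) holds for both timetables. Increasing $j$ by the integer $N\lambda$ adds $Nq$ to both vectors. So $(D_j)$ is periodic, and therefore constant.

Suppose that $\tau(s)<\tau(s')$ and $\tau'(s')<\tau'(s)$. Take $t=\tau(s')$ and $t'=\tau'(s)$. Then $s\in B(u_t)\setminus B(u'_{t'})$ and $s'\in B(u'_{t'})\setminus B(u_t)$. Hence $D_1<D_0$, a contradiction. ∎

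**Proposition 7.** *There is a bijection $\varphi=\varphi_c:S\to S$ that maps each $I_w$ onto $O_w$, commutes with $\theta$, and has the following properties.*

*(i) A function $\tau:S\to\mathbb R$ is a timetable if and only if it satisfies (T1) and $\tau\varphi=\tau+1$.*

*(ii) Let $S_1,\dots,S_m$ be the orbits of the group $\langle\varphi,\theta\rangle$. There are positive integers $a_i$ with sum $g$ such that, for $s\in S_i$ and $x,y\in\mathbb Z$,*
$$\varphi^xs=\theta^ys\iff(x,y)\in\mathbb Z\,(a_i\ell,\,a_i\kappa).\tag{2}$$

*(iii) There is a timetable $h$ that is strictly increasing on each $O_v$ and satisfies $h\theta=h+\lambda$.*

*Proof.* By Lemma 5 there is a sequential timetable $\tau^\circ$. Define the bijection $\varphi$ by $\tau^\circ\varphi=\tau^\circ+1$. By (1), $\varphi(I_w)=O_w$.

Fix $w$, and enumerate $I_w$ by $s_j=\varphi^{-1}(w,j)$. Then $\tau^\circ(s_j)$ is strictly increasing in $j$. We claim that, for all $u\in\mathbb Z^V$ and $J\in\mathbb Z$,
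$$B(u)\cap I_w=\{s_j:j\le J\}\quad\Longrightarrow\quad J=c(w)+A(u)(w).\tag{3}$$
By the definition of $A$, the number $J-A(u)(w)$ is the same for all pairs $(u,J)$ that satisfy the hypothesis. One such pair is $(u^\circ_0,u^\circ_1(w))$, where the vectors $u_t^\circ$ belong to $\tau^\circ$. For this pair the number is $c(w)$, by (T3). This proves (3).

Now let $\tau$ be any timetable. By Lemma 6, $\tau(s_j)$ is nondecreasing in $j$. By (T2), it is unbounded in both directions. So each $u_t$ satisfies the hypothesis of (3) for some $J$, and (3) and (T3) give $J=u_{t+1}(w)$. This says that, for all $t$ and $j$,
$$\tau(s_j)<t\iff\tau(w,j)<t+1.$$
Hence $\tau\varphi=\tau+1$, which is the forward direction of (i).

Applying this to the timetable $\tau^\circ\theta$ gives $\tau^\circ\theta\varphi=\tau^\circ\theta+1=\tau^\circ\varphi\theta$. Since $\tau^\circ$ is injective, $\theta\varphi=\varphi\theta$.

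Thus $\varphi$ permutes the $L$ orbits of $\theta$, and the sets $S_i$ correspond to the cycles of this permutation. Let $\ell_i$ be the length of the $i$th cycle. By commutativity, there is a single integer $k_i$ with $\varphi^{\ell_i}=\theta^{k_i}$ on $S_i$. Raise this identity to the power $N$ given by (T2) for $\tau^\circ$, and apply $\tau^\circ$. This gives $\ell_i=k_i\lambda$.

Since $\ell$ and $\kappa$ are coprime, $(\ell_i,k_i)=a_i(\ell,\kappa)$ for a positive integer $a_i$. From $\sum\ell_i=L$ we get $\sum a_i=g$. Finally, $\varphi^xs=\theta^ys$ forces $\ell_i\mid x$, and then $y=xk_i/\ell_i$ because $\theta$ acts freely. This proves (ii).

For the converse in (i), suppose that $\tau$ satisfies (T1) and $\tau\varphi=\tau+1$. With $R=\operatorname{lcm}(a_i)$, relation (2) gives $\theta^{R\kappa}=\varphi^{R\ell}$. So (T2) holds with $N=R\kappa$. Also $B(u_t)\cap I_w=\{s_j:j\le u_{t+1}(w)\}$, so (3) gives (T3).

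For (iii), take $N$ as in (T2) for $\tau^\circ$, and put
$$h=\frac1N\sum_{j=0}^{N-1}\tau^\circ\theta^j.$$
This function is strictly increasing on each $O_v$, and it satisfies $h\varphi=h+1$ and $h\theta=h+\lambda$. By (i) it is a timetable. ∎

Property (iii) characterizes the maps $\varphi_c$.

**Lemma 8.** *Let $\varphi':S\to S$ be a bijection with $\varphi'(I_w)=O_w$ for all $w$. Let $h:S\to\mathbb R$ be strictly increasing on each $O_v$, with $h\varphi'=h+1$ and $h\theta=h+\lambda$. Then $h$ is a timetable of some charge $c$ with $\Sigma c=k$, and $\varphi'=\varphi_c$.*

*Proof.* Define $u_t$ from $h$. For $t<t'$, the map $\varphi'$ sends $I_w\cap\{t\le h<t'\}$ onto $O_w\cap\{t+1\le h<t'+1\}$. Hence $u_{t+1}-A(u_t)$ is a constant vector $c$.

We have $\Sigma u_{t+1}-\Sigma u_t=\Sigma c$ and $u_{t+L}=u_t+kq$, so $\Sigma c=k$. Thus $h$ is a timetable of charge $c$, and $h\varphi_c=h+1=h\varphi'$. Since $h$ is injective on each $O_w$, we get $\varphi_c=\varphi'$. ∎

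## 4. Proof of Theorem 1

Fix a class and a charge $c$ representing it. Take $\varphi$, $S_i$, $a_i$ and $h$ from Proposition 7, and put
$$\psi=\theta^\kappa\varphi^{-\ell}.$$
By (2), every $\psi$-orbit in $S_i$ has exactly $a_i$ elements, so $\psi^R$ is the identity. Also $h\psi=h$, and $h$ is injective on each $O_v$. Therefore:

$$\text{the slots in a $\psi$-orbit lie at distinct vertices.}\tag{4}$$

In particular $a_i\le n$.

### The walks

Read the arcs along the $i$th cycle of $\varphi$ on the set of $\theta$-orbits. Since $\varphi(I_w)=O_w$, they form a closed walk $W_i$, of length $a_i\ell$. Each arc leaving $v$ is the arc of exactly $\pi(v)$ orbits of $\theta$, so it is used $\pi(v)$ times in total.

By (2), $S_i$ consists of $a_i\kappa$ orbits of $\varphi$, which $\theta$ permutes cyclically. In any sequential or parallel timetable, the slots of a $\varphi$-orbit are used at successive times one unit apart. They therefore form the trajectory of one chip. This proves (a).

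### Orbit sizes

By Lemma 5, the orbit given by a timetable $\tau$ has size equal to the least integer $t\ge1$ such that
$$\tau\theta^j=\tau+t\quad\text{for some }j\in\mathbb Z.\tag{5}$$
Iterating (5) and comparing with (T2) gives $t=j\lambda$. So $(t,j)=r(\ell,\kappa)$ for an integer $r\ge1$, and (5) becomes $\tau\psi^r=\tau$. Thus:

$$\text{the orbit has size $r\ell$, where $r\ge1$ is least with $\tau\psi^r=\tau$.}\tag{6}$$

Always $r\mid R$. A sequential timetable is injective, so in that case $r=R$.

Now let $b\mid a_i$. We construct a parallel timetable with $r=b$. Choose $s\in S_i$, and add a constant to $h$ so that $h(s)=0$. Let $X$ be the orbit of $s$ under $\langle\varphi,\psi^b\rangle$. Then $h$ is integer-valued on $X$. By (2), $\psi^rX=X$ if and only if $b\mid r$.

The differences of $h$ between consecutive slots at a vertex are positive, and they take only finitely many values because $h\theta=h+\lambda$. Choose $\varepsilon\in(0,1)$ smaller than all of them. Then
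$$\tau=\lfloor h-\varepsilon\mathbf 1_X\rfloor=\lfloor h\rfloor-\mathbf 1_X$$
satisfies (T1) and $\tau\varphi=\tau+1$, so it is a parallel timetable. Since $\lfloor h\rfloor$ is $\psi$-invariant, (6) gives orbit size $b\ell$.

### The polytope

The map $\varphi$ has $\sum a_i\kappa=k$ orbits on $S$. Choose representatives $s_1,\dots,s_k$. A function with $\tau\varphi=\tau+1$ is freely determined by the coordinates $x_\alpha=\tau(s_\alpha)$.

If $(v,j)=\varphi^ys_\alpha$ and $(v,j+1)=\varphi^{y'}s_\beta$, the corresponding condition in (T1) is
$$x_\alpha-x_\beta\le y'-y.\tag{7}$$
There are only finitely many distinct conditions, because $\theta^{R\kappa}=\varphi^{R\ell}$. By Proposition 7(i), the timetables form the polyhedron $P\subseteq\mathbb R^k$ defined by (7). It is invariant under adding constants. It has dimension $k$, because $h$ satisfies every inequality strictly.

Call two slots $s,s'$ *linked* if $\tau(s)-\tau(s')$ is bounded over all timetables. This is an equivalence relation. Each $s$ is linked to $\varphi s$, and hence to $\theta^{R\kappa}s$. By (T1), any two slots at the same vertex are therefore linked. Since $G$ is connected, all slots are linked. So
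$$Q=P\cap\{x_k=0\}\subset\mathbb R^{k-1}$$
is a polytope of dimension $k-1$. Its vertices are integral, because systems of the form (7) are totally unimodular.

In these coordinates, the map $\Theta:\tau\mapsto\tau\theta$ permutes the coordinates and adds an integer vector. It therefore changes $\Sigma x$ by a constant. Evaluating at $h$ shows that this constant is $k\lambda=L$. So
$$F=P\cap\{0\le\Sigma x<L\}$$
is a fundamental domain for $\Theta$ on $P$. Write $x=x'+t(1,\dots,1)$ with $x'\in Q$. This change of variables has Jacobian $1$, and $t$ ranges over an interval of length $L/k$. Hence $\operatorname{vol}(F)=\frac Lk\operatorname{vol}(Q)$.

### Counting sequential orbits

A *cell* is a subset of $\mathbb R^k$ obtained by prescribing the integer parts of the coordinates and a strict ordering of their fractional parts. The cells are disjoint, have volume $1/k!$, and cover $\mathbb R^k$ up to a null set. By the form of (7), each cell is contained in $P$ or disjoint from it.

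Each cell contains exactly one point whose fractional parts are $0,\frac1k,\dots,\frac{k-1}k$ in some order. The points of this kind in $P$ are exactly the sequential timetables.

The map $\Theta$ permutes the cells, and no nonzero power of it fixes a cell. So, by Lemma 5, the number of recurrent sequential states in the class is
$$k!\operatorname{vol}(F)=L\operatorname{Vol}(Q).$$
Dividing by the common orbit size $R\ell$ proves (b).

### Counting parallel orbits

By Lemma 5, the parallel orbits are the integer points of $P$, modulo $\Theta$ and modulo integer constants. The integer points modulo constants form $Q\cap\mathbb Z^{k-1}$. The map $\Theta$ induces an affine symmetry of $Q\cong P/\mathbb R(1,\dots,1)$ that preserves this set.

By (5), a cycle of length $j$ corresponds to an orbit of size $j\lambda$. Summing over the cycles gives $\lambda|Q\cap\mathbb Z^{k-1}|$ recurrent states. This completes (c).

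### Periodicity in $k$

Put $h'=\frac{k}{k+L}h$. Then $h'\theta\varphi=h'+1$ and $h'\theta=h'+\frac L{k+L}$. So Lemma 8 applies to $\theta\varphi$ and $h'$, with $k+L$ chips.

The vectors associated with $h'$ are $u'_t=u_{t(1+\lambda)}$, where the $u_t$ belong to $h$. They satisfy $u'_{t+1}=c+q+A(u'_t)$. Hence
$$\varphi_{c+q}=\theta\varphi_c.$$
This map and $\varphi_c$ induce the same permutation of the $\theta$-orbits. Also $\gcd(k+L,L)=g$, and $c\mapsto c+q$ is a bijection from the classes for $k$ chips to those for $k+L$ chips. This proves (d). ∎

## 5. Proof of Theorem 2

### A construction

Fix $k$, $L$ and a partition $(a_i)$ of $g$. Take a connected Eulerian digraph whose $L$ arcs are partitioned into closed trails of lengths $a_i\ell$. Write $e_{i,j}$, $j\in\mathbb Z/a_i\ell\mathbb Z$, for the successive arcs of the $i$th trail.

Choose real numbers $\beta_i$, and give $e_{i,j}$ the *phase* $\beta_i+j\in\mathbb R/\lambda\mathbb Z$. This is well defined because $\ell=\kappa\lambda$. Suppose that arcs with a common tail have distinct phases, and order them cyclically by phase.

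The slots at $v$ can then be identified, in increasing order of $t$, with the pairs $(e,t)$ in which $e$ leaves $v$ and $t\in\mathbb R$ represents the phase of $e$. Since $\pi\equiv1$, we have $\theta(e,t)=(e,t+\lambda)$. Define
$$h(e,t)=t,\qquad\varphi'(e_{i,j},t)=(e_{i,j+1},t+1).$$
By Lemma 8, $\varphi'=\varphi_c$ for some charge $c$. The class of $c$ has type $(a_i)$.

For example, take the undirected triangle and $k=L=6$, with the $\beta_i$ distinct modulo $1$. The arcs can be partitioned into two directed triangles, or into three $2$-cycles. All outdegrees are $2$, so both choices give the same cyclic orders. Thus sequential orbits of sizes $3$ and $2$ both occur.

### Part (a)

Theorem 1 shows that no other sizes occur. Given a partition with parts at most $n$, let the tail of $e_{i,j}$ be the vertex $\lfloor j/\ell\rfloor$, for $0\le j<a_i\ell$. All trails pass through the vertex $0$, and there are $\max a_i\le n$ vertices.

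Two integers are congruent modulo $\lambda=\ell/\kappa$ if and only if they are congruent modulo $\ell$. So arcs of one trail with a common tail have distinct phases. A generic choice of the $\beta_i$ separates the phases of different trails. The construction and Theorem 1(b) now give the required size.

### Part (c)

Every divisor of $\operatorname{lcm}(a_i)$ is the order of a power of a permutation of cycle type $(a_i)$. So Theorem 1 shows that no other sizes occur.

Conversely, given a partition $(a_1,\dots,a_m)$ of $g$, let the trails be directed cycles that share one vertex and are otherwise disjoint. Let $e_{i,0}$ leave the shared vertex, and put $\beta_i=i\lambda/m$. Since $\lambda\ge g\ge m$, the values of $h$ at consecutive slots of any vertex differ by at least $1$.

Let $X$ consist of one $\varphi$-orbit from each $S_i$. Then $\tau=\lfloor h\rfloor+\mathbf 1_X$ satisfies (T1) and $\tau\varphi=\tau+1$, so it is a parallel timetable. By (2), $\psi^rX=X$ if and only if every $a_i$ divides $r$. By (6), the orbit has size $\ell\operatorname{lcm}(a_i)$.

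### Part (b)

Let $\tau$ be a parallel timetable on any $G$, and let $r$ be as in (6). Every prime power dividing $r$ divides some $a_i$, so it is at most $n$. There are $O(\sqrt n/\log n)$ primes up to $\sqrt n$. Together they therefore contribute a factor $e^{O(\sqrt n)}$ to $r$.

Call a prime divisor $p$ of $r$ *large* if $p>\sqrt n$. A large prime divides $r$ exactly once, and each $a_i$ is divisible by at most one large prime. We claim that
$$\sum_{p\text{ large}}p\le n.\tag{8}$$

For a large prime $p$, put $\psi_p=\psi^{r/p}$. On $S_i$, the function $\tau$ is invariant under both $\psi^{a_i}$ and $\psi^r$. Hence
$$\tau\psi_p=\tau\ \text{ on }S_i\quad\text{whenever }p\nmid a_i.\tag{9}$$
Call a slot $s$ *$p$-active* if the sequence $j\mapsto\tau(\psi_p^js)$ takes both a negative and a nonnegative value.

*At least $p$ vertices carry $p$-active slots.* Since $\tau\psi_p\ne\tau$, the sequence is nonconstant for some $s$. Replacing $s$ by $\varphi^ys$ adds $y$ to the sequence, so we may take $s$ to be $p$-active. The sequence has least period $p$. So the slots $\psi_p^js$, for $0\le j<p$, are distinct and $p$-active. By (4), they lie at distinct vertices.

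*No vertex carries active slots for two different large primes.* Suppose that $s$ is $p$-active and $s'$ is $p'$-active, that $p\ne p'$, and that both lie at the same vertex. By symmetry, assume $s\le s'$. Choose $j,j'$ with
$$\tau(\psi_p^js)\ge0>\tau(\psi_{p'}^{j'}s').$$
By (9), $s$ lies in a set $S_i$ with $p\mid a_i$. Then $p'\nmid a_i$, so $\tau$ is $\psi_{p'}$-invariant on that set. In the same way, $\tau$ is $\psi_p$-invariant on the set containing $s'$.

The function $\tau'=\tau\psi_p^j\psi_{p'}^{j'}$ therefore satisfies $\tau'(s)\ge0>\tau'(s')$. But $\tau'$ is a timetable, because composing a timetable with $\psi$ amounts to composing with $\theta^\kappa$ and subtracting $\ell$. This contradicts (T1).

These two statements prove (8). So the product of the large primes is the order of a permutation of $n$ letters. By Landau's theorem [La], the largest such order is $\exp((1+o(1))\sqrt{n\log n})$. This gives the upper bound.

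For a simple undirected graph we have $L\le n^2$, so the factor $L/g$ is absorbed in the $o(1)$. The examples of [C+] quoted in the introduction give the matching lower bound. Indeed, the prime number theorem gives $\sum_{p\le x}p\sim x^2/(2\log x)$ and $\sum_{p\le x}\log p\sim x$. ∎

## 6. The coprime case

### Proof of Theorem 3

Since $g=1$, every class has type $(1)$. The statements about orbit sizes and arc counts follow from Theorem 1.

Fix a class and a charge representing it. The group $\langle\varphi,\theta\rangle$ is transitive on $S$. Normalize $h(s_0)=0$ for some slot $s_0$. Then
$$k\,h(\varphi^x\theta^ys_0)=kx+Ly.$$
By (2) and coprimality, $kh:S\to\mathbb Z$ is a bijection. Use it to identify $S$ with $\mathbb Z$. Now $\varphi(z)=z+k$ and $\theta(z)=z+L$, and the order on each $O_v$ is the order of the integers. The arcs $e_z$ of the slots therefore form a $k$-tour. It is the list of moves of the sequential timetable $h$.

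Conversely, take any $k$-tour. Among $L$ consecutive terms, all arcs leaving $v$ occur equally often, say $y(v)$ times. Translation by $k$ permutes $\mathbb Z/L\mathbb Z$, so each vertex occurs equally often as a head and as a tail. Thus $\Delta y=0$. Since $\sum_vd(v)y(v)=L$, we get $y=\pi$.

Traversing $e_z$ at time $z/k$ therefore gives a periodic sequential trajectory, and its timetable satisfies $\tau\theta=\tau+\lambda$. Take $h$ as above for the class of this trajectory, with the same charge as $\tau$. Then $\tau-h$ is invariant under $\varphi$ and $\theta$, so it is constant. Hence the tour is a shift of the one constructed for its class. Shifting a tour does not change its class, since moves preserve classes. So there are exactly $M$ tours up to shifts.

Return to a fixed class, with $S=\mathbb Z$. We claim that its timetables are exactly the functions $\tau:\mathbb Z\to\mathbb R$ with
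$$\tau(z+k)=\tau(z)+1,\qquad\tau(z)\le\tau(z+\delta)\quad(z\in\mathbb Z,\ \delta\in\Gamma).\tag{10}$$
These conditions are sufficient by Proposition 7(i).

For necessity, suppose that the slots $z_0$ and $z_0+\delta$ lie at the same vertex, with $\delta>0$. Then so do $z_0+jL$ and $z_0+jL+\delta$, for all $j$. The numbers $z_0+jL$ cover all residues modulo $k$, and $\tau(z+\delta)-\tau(z)$ has period $k$ in $z$. So (T1) gives the inequality in (10) for this $\delta$ and all $z$. It also holds for $\delta=k$, and hence for all of $\Gamma$.

Adding $1$ to $\tau$ translates its argument by $k$, and composing with $\theta$ translates it by $L$. These generate all translations of $\mathbb Z$. By Lemma 5, the orbits are the sequential or parallel solutions of (10), up to translation of the argument.

**(a)** An integer solution gives a set $\Lambda=\{z:\tau(z)\ge0\}$ that is nonempty, bounded below, and closed under adding $\Gamma$. Conversely, such a set contains all large integers, because $k,L\in\Gamma$. It comes from the unique integer solution $\tau(z)=\max\{j:z-jk\in\Lambda\}$. Exactly one translate of $\Lambda$ has minimum $0$.

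**(b)** Sequential solutions correspond to bijections $f=k\tau$ of $\mathbb Z$ satisfying the first and third conditions of (b). The sum $\sum_{z=1}^k(f(z)-z)$ is a multiple of $k$, because $f$ permutes the residues modulo $k$. It increases by $k$ when $f(z)$ is replaced by $f(z+1)$. So exactly one translate has sum zero.

**(c)** If $1\in\Gamma$, the only possibilities are $\Lambda=\mathbb Z_{\ge0}$ and $f=\mathrm{id}$. If $1\notin\Gamma$, then $k\ge2$, and $\Lambda=\Gamma$ is a second possibility in (a). The bijection that exchanges $jk$ and $jk+1$ for all $j$ is a second possibility in (b). ∎

**Example.** On a directed cycle of length $L$, every state is recurrent and $\Gamma=\langle k,L\rangle$. Counting states gives $\frac1{k+L}\binom{k+L}k$ parallel orbits and $L^{k-1}$ sequential orbits. These agree with the known counts of the sets in (a) and the affine permutations in (b) for this semigroup; see [GMV].

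### Proof of Corollary 4

Let $o$ be the centre of the star, and let $x\to y$ be the extra arc. Solving $\Delta\pi=0$ gives $\pi(x)=1$, $\pi(y)=3$, and $\pi=2$ at all other vertices. Since $T(o)=2$, we have $M=1$. Also $L=4b+1$. The case $k=1$ follows from Theorem 1, so let $2\le k\le L-2$.

Let $(e_z)$ be the $k$-tour. The closed walk $e_0,e_k,\dots,e_{(L-1)k}$ uses the arc $x\to y$ once. It therefore consists of $2b$ excursions from $o$, one of length $3$ and the others of length $2$. After a shift, $o$ is the tail of $e_{jk}$ for $j=0,2,\dots,4b-2$.

The differences of these values of $j$ cover every residue modulo $L$ except $\pm1$. Since $k\not\equiv\pm1$, they include $k^{-1}$. So $o$ is the tail of two consecutive terms of the tour, and $1\in\Gamma$. Theorem 3(c) completes the proof. ∎
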